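\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norma}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that balls maximize the first Robin eigenvalue with negative parameter among convex sets of the $n$-sphere}
\author{Claude}
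\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acampora, Celentano, Cristoforoni, Nitsch and Trombetti proved that, for $\beta<0$, geodesic balls are the only maximizers of the first Robin eigenvalue among the strongly convex subsets of $\Sp^n$, smooth or not, with a given perimeter. We give a short proof of this theorem and of its quantitative form. The perimeter of each inner parallel set is estimated in a single step, from the concavity of Euclidean mixed volumes and the isoperimetric inequality for sets of half measure. No curvature flow, curvature measure, smooth approximation or differential inequality is needed.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $\Omega$ be a Lipschitz domain in the unit sphere $\Sp^n$, with outer normal $\nu$. Given $\beta\in\R$, the lowest eigenvalue of the Robin problem
\[
\begin{cases}
-\Delta u=\lambda u &\text{in }\Omega,\\[3pt]
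\partial_\nu u+\beta u=0 &\text{on }\partial\Omega
\end{cases}
\]
is simple, and it is given by
\begin{equation}\label{robin}
\lambda_\beta(\Omega)=\min_{v\in H^1(\Omega)\setminus\{0\}}
\frac{\displaystyle\int_\Omega\abs{\nabla v}^2\,d\mu+\beta\int_{\partial\Omega}v^2\,d\Hn}{\displaystyle\int_\Omega v^2\,d\mu},
\end{equation}
where $\mu$ is the Riemannian volume. Testing with a constant shows that $\lambda_\beta(\Omega)<0$ when $\beta<0$.

\medskip
For Euclidean domains of given volume and $\beta>0$, Bossel \cite{B86} and Daners \cite{D06} showed that the ball has the least eigenvalue. For $\beta<0$ Bareket \cite{B77} expected it to have the largest one, but Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK15} found that shells do better when $\abs{\beta}$ is large. The ball is the maximizer if one prescribes the perimeter instead. This was proved by Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{AFK17} in the plane, by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT19} for convex sets of $\R^n$, and recently by Zhao \cite{Z26} for all bounded Lipschitz sets of $\R^n$.

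In curved spaces, Khalile and Lotoreichik \cite{KL22} treated surfaces, and Chen and Li \cite{CL26} a class of convex domains of the hyperbolic space. On the sphere, Acampora, Celentano, Cristoforoni, Nitsch and Trombetti obtained the following result \cite[Theorem 1.1]{ACCNT}, of which we give a new proof. Strong convexity is recalled in Definition~\ref{defi:convex}.

\begin{teor}\label{teorema1}
Let $\beta<0$, let $\Omega\ne\emptyset$ be the interior of a closed strongly convex subset of $\Sp^n$, and let $D$ be a geodesic ball of radius $R<\pi/2$ with $\Hn(\partial D)=\Hn(\partial\Omega)$. Then
\[
\lambda_\beta(\Omega)\le\lambda_\beta(D),
\]
with equality exactly when $\Omega$ is a rotated copy of $D$.
\end{teor}

As in \cite{BFNT19,ACCNT}, the test function comes from the parallel coordinates of Payne and Weinberger \cite{PW61}. The real task is to show that the inner parallel sets of $\Omega$ have no more perimeter than those of $D$. In \cite{ACCNT} this is done by integrating a differential inequality. That inequality rests on a theorem of Makowski and Scheuer \cite{MS16}, proved by inverse curvature flow, which is extended to non-smooth sets by approximation and by the theory of curvature measures.

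We do not differentiate the perimeter of the inner parallel sets. We fix one of them, enlarge it, and look at three moments: the initial one, the one at which it reaches $\partial\Omega$, and the one at which it fills half of the sphere. A concavity inequality between these three moments gives the sharp bound. Besides standard facts, we use only three textbook results, none of which asks for a smooth boundary:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Crofton's formula;
\item the general Brunn--Minkowski theorem, that is, the concavity form of the classical Alexandrov--Fenchel inequality in the \emph{Euclidean} space;
\item the isoperimetric inequality on $\Sp^n$, for sets of half measure.
\end{enumerate}

Several ideas are borrowed. The Euclidean mixed volumes that we use were introduced by Takemura and Kuriki \cite{TK97}. Fu and Wang \cite{FW26} applied the Alexandrov--Fenchel inequality to them to prove that conic intrinsic volumes are log-concave. Proposition~\ref{prop:concave} is in substance their observation, which we restate and prove for parallel sets; a related reduction for weighted curvature integrals is due to Xu \cite{X26}. Nat\'ario \cite{N15} applied the isoperimetric inequality to outer parallel surfaces to prove Minkowski's inequality in $\Sp^3$. In $\R^n$, applying a Brunn--Minkowski inequality to an inner parallel set plus a ball is a familiar device, used for instance in \cite{Z26}. Our contribution is to combine these ideas, through Lemmas~\ref{lem:parallel} and~\ref{lem:perimeter}, into a direct proof on $\Sp^n$.

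The same computation gives the stability estimate \cite[Theorem 1.2]{ACCNT}, whose Euclidean model is in \cite{AGM24}.

\begin{teor}\label{teorema2}
In the setting of Theorem~\ref{teorema1}, let $u$ be a positive first eigenfunction of $D$, and let $u_m$ be its minimum on $\overline D$. Then
\[
\frac{\lambda_\beta(D)-\lambda_\beta(\Omega)}{\abs{\lambda_\beta(\Omega)}}\ge\frac{u_m^2}{\norma{u}_{L^2(D)}^2}\,\bigl(\abs{D}-\abs{\Omega}\bigr).
\]
\end{teor}

Section~\ref{notations} states the three classical results and proves two facts on parallel sets. Section~\ref{proof} contains the proofs of both theorems. In Section~\ref{remarks} we note that the inequality of Makowski and Scheuer comes out as a by-product.

\section{Notation and tools}\label{notations}

We write $d$ for the geodesic distance on $\Sp^n\subset\R^{n+1}$, and we set $\abs{E}=\mu(E)$ and $P(E)=\Hn(\partial E)$. If $\sigma_n$ is the measure of an equator, a geodesic ball of radius $r$ has perimeter $\sigma_n\sin^{n-1}r$. In $\R^{n+1}$, we denote by $\B$ the closed unit ball, by $\dist$ the distance and by $\vol$ the Lebesgue measure, and we put
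\[
\cone(X)=\{\rho x \mid \rho\ge0,\ x\in X\}.
\]
This set is convex whenever $X$ is convex.

\subsection{General notions}

The \emph{outer parallel sets} of a compact set $K\subset\Sp^n$ are
\[
K^s=\{p\in\Sp^n\mid d(p,K)\le s\},\qquad s\ge0,
\]
and they satisfy $(K^s)^h=K^{s+h}$. For $\Omega$ as in Theorem~\ref{teorema1}, let $\delta(p)=d(p,\partial\Omega)$ for $p\in\overline\Omega$, and let $R_\Omega=\max\delta$ be the inradius. The \emph{inner parallel sets} are
\[
\Omega_t=\{p\in\Omega\mid\delta(p)\ge t\},\qquad 0<t<R_\Omega.
\]
Thus $p\in\Omega_t$ if and only if the closed geodesic ball of center $p$ and radius $t$ lies in $\overline\Omega$. Since $\delta$ decreases at unit speed along a shortest path to $\partial\Omega$, we have $\partial\Omega_t=\{\delta=t\}$, and $\abs{\nabla\delta}=1$ almost everywhere in $\Omega$. Hence, for every continuous function $w$, the coarea formula reads
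\begin{equation}\label{eq:coarea}
\int_\Omega w(\delta)\,d\mu=\int_0^{R_\Omega}w(t)\,P(\Omega_t)\,dt.
\end{equation}

\subsection{Convexity in the sphere}

\begin{defi}\label{defi:convex}
A set $K\subset\Sp^n$ is \emph{strongly convex} if any two of its points are joined by exactly one minimal geodesic of $\Sp^n$, and this geodesic lies in $K$. Equivalently, $\cone(K)$ is convex and contains no line. A \emph{convex body} is a closed strongly convex set with non-empty interior.
\end{defi}

A convex body lies in an open hemisphere, and central projection maps it onto a Euclidean convex body. In particular its boundary is Lipschitz, and $R_\Omega<\pi/2$. For the next result see \cite[Section 6.5]{SW08}.

\begin{teor}[Crofton's formula]\label{teor:crofton}
If $K\subset\Sp^n$ is a convex body, then $P(K)/\sigma_n$ is the probability that a uniformly distributed great circle meets $K$. In particular, $P(K)\le P(L)$ for convex bodies $K\subseteq L$.
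\end{teor}

\begin{lemma}\label{lem:parallel}
Let $\Omega$ be as in Theorem~\ref{teorema1}, and let $0<t<R_\Omega$. For every $s\in[0,t]$, the set $(\Omega_t)^s$ is a convex body contained in $\overline\Omega$.
\end{lemma}

\begin{proof}
The set $(\Omega_t)^s$ is closed, lies in $\overline\Omega$, and contains the non-empty open set $\{\delta>t\}$. So we only have to show that its cone is convex. Consider the convex sets
\[
C=\cone(\overline\Omega),\qquad Q=\{x\in\B\mid x+(\sin t)\B\subseteq C\}.
\]
For $r<\pi/2$, the closed geodesic ball of center $p$ and radius $r$ generates the same cone as the Euclidean ball $p+(\sin r)\B$. Therefore $\Omega_t=Q\cap\Sp^n$, and
\[
\cone\bigl((\Omega_t)^s\bigr)=\cone\bigl(\Omega_t+(\sin s)\B\bigr)\subseteq\cone\bigl(Q+(\sin s)\B\bigr).
\]
The last cone is convex, and we claim that the inclusion is an equality. Let $y=x+z\ne0$, with $x\in Q$ and $\norma{z}\le\sin s$, and choose $\rho\ge0$ such that $\norma{x+\rho y}=1$. Since $y\in C$ and $C+C\subseteq C$, the point $x+\rho y$ belongs to $Q\cap\Sp^n=\Omega_t$. Hence
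\[
(1+\rho)y=(x+\rho y)+z\in\Omega_t+(\sin s)\B,
\]
which proves the claim.
\end{proof}

\subsection{Mixed volumes}

The mixed volume $V$ is the symmetric function of $n+1$ compact convex subsets of $\R^{n+1}$ that is linear in each argument under Minkowski combinations with non-negative coefficients, and satisfies $V(E,\dots,E)=\vol(E)$. We write $E[k]$ for an argument repeated $k$ times. If $A$ has interior points and outer normal $\nu$, then (see \cite[Section 5.1]{S14})
\begin{equation}\label{eq:first}
(n+1)\,V(A[n],A')=\int_{\partial A}h_{A'}(\nu)\,d\mathcal H^n,\qquad\text{where }h_{A'}(\nu)=\max_{y\in A'}\langle y,\nu\rangle.
\end{equation}
The following is \cite[Theorem 7.4.5]{S14}; for $n=2$ it is just the linearity of $V$.

\begin{teor}[General Brunn--Minkowski theorem]\label{teor:BM}
If $E_0,E_1,A,A'\subset\R^{n+1}$ are non-empty compact convex sets and $E_\tau=(1-\tau)E_0+\tau E_1$, then $\tau\mapsto V(E_\tau[n-1],A,A')^{1/(n-1)}$ is concave on $[0,1]$.
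\end{teor}

\begin{prop}\label{prop:concave}
Let $K\subset\Sp^n$ be a convex body. There is a continuous function $f_K\ge0$ on $[0,\pi/2)$ such that
\begin{equation}\label{eq:volume}
\abs{K^s}=\abs{K}+\sigma_n\int_0^sf_K(\theta)^{n-1}\,d\theta\qquad\text{for }0\le s<\pi/2.
\end{equation}
Moreover, $\sigma_nf_K(0)^{n-1}=P(K)$, and
\begin{equation}\label{eq:concave}
f_K(t)\sin T\ge f_K(0)\sin(T-t)+f_K(T)\sin t\qquad\text{for }0<t<T<\pi/2.
\end{equation}
\end{prop}

\begin{proof}
Let $C=\cone(K)$, let $C^\circ=\{y\mid\langle x,y\rangle\le0\text{ for all }x\in C\}$ be its polar cone, and put
\[
A=C\cap\B,\qquad A'=C^\circ\cap\B.
\]
For $a,b\ge0$, the volume of $aA+bA'$ is a polynomial in $(a,b)$. Its mixed second derivative
\[
G(a,b)=\partial_a\partial_b\vol(aA+bA')=n(n+1)\,V\bigl((aA+bA')[n-1],A,A'\bigr)
\]
is non-negative and homogeneous of degree $n-1$. We define
\[
F=(G/\sigma_n)^{1/(n-1)},\qquad f_K(\theta)=F(\cos\theta,\sin\theta).
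\]

By Theorem~\ref{teor:BM}, $F$ is concave on $[0,\infty)^2$. Being homogeneous of degree one, it is superadditive. So \eqref{eq:concave} follows from the identity
\[
\sin T\,(\cos t,\sin t)=\sin(T-t)\,(1,0)+\sin t\,(\cos T,\sin T).
\]

To prove \eqref{eq:volume}, let $\Psi(x)=\bigl(\dist(x,C^\circ),\dist(x,C)\bigr)$. Every $x\in\R^{n+1}$ is the orthogonal sum of its nearest points $x'\in C$ and $x''\in C^\circ$ (Moreau's decomposition), so that $\Psi(x)=(\norma{x'},\norma{x''})$. It follows that
\[
aA+bA'=\Psi^{-1}\bigl([0,a]\times[0,b]\bigr):
\]
the inclusion $\subseteq$ is clear from the definition of $\Psi$, and the other one comes from $x=x'+x''$. Consequently, the image of the Lebesgue measure under $\Psi$ has density $G$ in the open quadrant $(0,\infty)^2$. On the other hand, for $p\in\Sp^n$ and $\rho>0$ we have $\norma{\Psi(\rho p)}=\rho$ and $\dist(\rho p,C)=\rho\sin\theta$, where $\theta=\min\{d(p,K),\pi/2\}$; that is, $\Psi(\rho p)=\rho(\cos\theta,\sin\theta)$. The preimage of the sector $\{0<\rho\le1,\ 0<\theta\le s\}$ is therefore $\{\rho p\mid 0<\rho\le1,\ p\in K^s\setminus K\}$, and
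\[
\frac{\abs{K^s}-\abs{K}}{n+1}=\int_0^s\!\!\int_0^1G(\rho\cos\theta,\rho\sin\theta)\,\rho\,d\rho\,d\theta=\frac{\sigma_n}{n+1}\int_0^sf_K(\theta)^{n-1}\,d\theta.
\]

Finally, up to an $\mathcal H^n$-null set, $\partial A$ consists of two parts. On the spherical part $K$ we have $\nu\in C$, so $h_{A'}(\nu)=0$. On the lateral part $\{\rho p\mid 0<\rho<1,\ p\in\partial K\}$, whose measure is $P(K)/n$, we have $\nu\in C^\circ$, so $h_{A'}(\nu)=1$. By \eqref{eq:first},
\[
\sigma_nf_K(0)^{n-1}=G(1,0)=n(n+1)\,V(A[n],A')=P(K).\qedhere
\]
\end{proof}

\subsection{Isoperimetric inequality}

We need only the following case of the theorem of L\'evy and Schmidt; see \cite[Theorem 2.1]{FLM77}.

\begin{teor}\label{teor:isop}
If $E\subset\Sp^n$ is compact and $\abs{E}=\abs{\Sp^n}/2$, then $\abs{E^h}$ is at least the measure of the $h$-neighborhood of a hemisphere, for every $h>0$. In particular,
\[
\liminf_{h\to0^+}\frac{\abs{E^h}-\abs{E}}{h}\ge\sigma_n.
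\]
\end{teor}

\section{Proof of the main theorem}\label{proof}

In this section $\beta$, $\Omega$, $D$ and $R$ are as in Theorem~\ref{teorema1}, so that $P(\Omega)=\sigma_n\sin^{n-1}R$.

\begin{oss}\label{radiality}
A positive first eigenfunction $u$ of $D$ is radial, because $\lambda_\beta(D)$ is simple. As $\Delta u=\abs{\lambda_\beta(D)}u>0$, it increases away from the center. Thus $u(p)=\phi(d(p,\partial D))$ for some $\phi\in C^1([0,R])$, and $\min\phi=u_m>0$.
\end{oss}

\begin{lemma}\label{lem:perimeter}
We have $R_\Omega\le R$, and for every $t\in(0,R_\Omega)$
\[
P(\Omega_t)\le\sigma_n\sin^{n-1}(R-t)=P(D_t).
\]
\end{lemma}

\begin{proof}
Fix $t\in(0,R_\Omega)$. By Lemma~\ref{lem:parallel}, $K=\Omega_t$ and $K^t$ are convex bodies contained in $\overline\Omega$. Let $f=f_K$, so that $\sigma_nf(0)^{n-1}=P(\Omega_t)>0$.

Since $(K^t)^h=K^{t+h}$, formula \eqref{eq:volume} gives $f(t)=f_{K^t}(0)$. Hence $\sigma_nf(t)^{n-1}=P(K^t)\le P(\Omega)$ by Theorem~\ref{teor:crofton}, that is,
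\[
f(t)\le\sin R.
\]
The compact set $K^t$ lies in an open hemisphere. On the other hand, $K$ has interior points, so $K^s$ contains a hemisphere for some $s<\pi/2$. By continuity, $\abs{K^T}=\abs{\Sp^n}/2$ for some $T\in(t,\pi/2)$. Theorem~\ref{teor:isop} with $E=K^T$, together with \eqref{eq:volume}, yields
\[
f(T)\ge1.
\]
Inserting the two bounds in \eqref{eq:concave}, we get
\begin{align*}
f(0)\sin(T-t)&\le\sin R\sin T-\sin t\\
&\le\sin R\sin T-\sin t\,\sin(R+T-t)=\sin(R-t)\sin(T-t),
\end{align*}
where the last step is a trigonometric identity. Therefore $0<f(0)\le\sin(R-t)$. This gives the perimeter bound and, since $\abs{R-t}<\pi/2$, it also gives $t<R$. Letting $t\to R_\Omega$, we find $R_\Omega\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teorema1}]
Let $\lambda=\lambda_\beta(\Omega)<0$, and agree that $P(\Omega_t)=0$ for $t\ge R_\Omega$. With $u$ and $\phi$ as in Remark~\ref{radiality}, define on $(0,R)$
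\[
w(t)=\phi'(t)^2-\lambda\phi(t)^2\ge\abs{\lambda}u_m^2>0,\qquad e(t)=P(D_t)-P(\Omega_t).
\]
By Lemma~\ref{lem:perimeter} we have $e\ge0$, and $v=\phi(\delta)$ is a well-defined Lipschitz function on $\overline\Omega$. By \eqref{robin} and \eqref{eq:coarea},
\[
0\le\int_\Omega\bigl(\abs{\nabla v}^2-\lambda v^2\bigr)\,d\mu+\beta\int_{\partial\Omega}v^2\,d\Hn=\int_0^Rw(t)P(\Omega_t)\,dt+\beta\phi(0)^2P(\Omega).
\]
The same computation for the eigenfunction $u$ on $D$ gives
\[
\bigl(\lambda_\beta(D)-\lambda\bigr)\norma{u}_{L^2(D)}^2=\int_0^Rw(t)P(D_t)\,dt+\beta\phi(0)^2P(D).
\]
We subtract and use $P(\Omega)=P(D)$. Since $\int_0^Re\,dt=\abs{D}-\abs{\Omega}$ by \eqref{eq:coarea}, we obtain
\begin{equation}\label{eq:final}
\bigl(\lambda_\beta(D)-\lambda\bigr)\norma{u}_{L^2(D)}^2\ge\int_0^Rw(t)e(t)\,dt\ge\abs{\lambda}u_m^2\bigl(\abs{D}-\abs{\Omega}\bigr)\ge0.
\end{equation}
In particular, $\lambda_\beta(\Omega)\le\lambda_\beta(D)$.

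If the two eigenvalues coincide, then $e=0$ almost everywhere. Hence $\abs{\Omega}=\abs{D}$, and $R_\Omega=R$ because $e>0$ on $(R_\Omega,R)$. So $\Omega$ contains an open ball $D'$ of radius $R$. The open set $\Omega\setminus\overline{D'}$ has measure zero, so it is empty, and $\Omega=D'$. The converse holds because $\lambda_\beta$ is invariant under rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teorema2}]
Divide \eqref{eq:final} by $\abs{\lambda}\,\norma{u}_{L^2(D)}^2$.
\end{proof}

\section{Further remarks}\label{remarks}

The curvature inequality on which \cite{ACCNT} relies was not used above, but it follows from the same tools. Let $K$ be a convex body, let $f=f_K$, and choose $T\in(0,\pi/2)$ with $\abs{K^T}=\abs{\Sp^n}/2$. The function $f$ is differentiable at $0$, because $G$ is a polynomial and $G(1,0)>0$. Differentiating \eqref{eq:concave} at $t=0$, where it is an equality, we find
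\[
1\le f(T)\le f(0)\cos T+f'(0)\sin T\le\sqrt{f(0)^2+f'(0)^2}.
\]
If $\partial K$ is of class $C^2$ and $H$ is the sum of its principal curvatures, the first variation of area gives $\int_{\partial K}H\,d\Hn=(n-1)\sigma_nf(0)^{n-2}f'(0)$. Therefore
\[
\left(\frac{1}{(n-1)\sigma_n}\int_{\partial K}H\,d\Hn\right)^2\ge\left(\frac{P(K)}{\sigma_n}\right)^{\frac{2(n-2)}{n-1}}-\left(\frac{P(K)}{\sigma_n}\right)^2,
\]
which is the inequality of Makowski and Scheuer \cite{MS16}.

We make no claim about the hyperbolic space. There the analogue of Lemma~\ref{lem:parallel} already fails for $s=0$, as the example in \cite[Section 4]{ACCNT} shows.

\end{document}
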